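\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amscd,amssymb,amsmath}
\allowdisplaybreaks[2]

\def\Ind{\operatorname{Ind}}
\def\Rep{\operatorname{Rep}}
\def\Res{\operatorname{Res}}
\def\Ad{\operatorname{Ad}}
\def\clsp{\overline{\operatorname{span}}}
\def\dashind{\operatorname{\!-Ind}}
\def\id{\operatorname{id}}
\def\rt{\operatorname{rt}}
\def\lt{\operatorname{lt}}
\def\ev{\operatorname{ev}}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\Fock{\mathcal{F}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Extension problems for arbitrary closed subgroups]{Extension problems
for representations of crossed products: arbitrary closed subgroups}
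\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about two problems of an Huef, Kaliszewski, Raeburn and
Williams \cite{HKRW}. The first concerns an action $\alpha$ of a locally
compact group $G$ on a $C^*$-algebra $A$.

\begin{problem}\label{prob1}
Given a closed subgroup $H$ of $G$ and a covariant representation $(\pi,U)$
of $(A,H,\alpha)$, find the closed subgroups $K\supset H$ for which $U$
extends to a representation $V$ of $K$ with $(\pi,V)$ covariant.
\end{problem}

One wants to read off the answer, for all $K$, from the single representation
obtained by inducing $(\pi,U)$ to $G$. This is achieved in
\cite[Theorem~3.1]{HKRW} when $H$ is normal in $G$. For non-normal $H$ there
are two results, both for $K=G$. One compares the induced representation with
the ``coaction-regular'' representations built from covariant representations
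of $(A,G,\alpha)$ \cite[Theorem~1]{HKR1}, and the other gives an intrinsic
criterion when $(G,H)$ is a discrete Hecke pair \cite{HKR2}. Our first theorem
(Theorem~\ref{thm-actions}) solves Problem~\ref{prob1} for all closed
subgroups $H\subset K\subset G$, and parametrises the extensions. For normal
$H$ it reduces to the criterion of \cite{HKRW}.

The second problem concerns a coaction $\delta$ of $G$ on a $C^*$-algebra $B$.

\begin{problem}\label{prob2}
Given closed subgroups $H\subset K$ of $G$, decide when a representation of
the crossed product of $B$ by $G/K$ extends to the crossed product of $B$ by
$G/H$.
\end{problem}

For normal subgroups, the criterion of \cite[Theorems~5.1 and~6.1]{HKRW} is
that an associated representation should carry a system of imprimitivity over
$K/H$. For reduced crossed products this was later proved whenever $H$ is
amenable or normal in $K$ \cite[Proposition~3.4]{HKRW2}. These hypotheses are
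there because the proof needs Green's imprimitivity theorem for
\emph{reduced} crossed products. That theorem is proved for normal subgroups
in \cite[Theorem~6.2]{HKRW}, where it is asked whether it holds for all closed
subgroups.

It does not (Example~\ref{ex-counter}), and our main theorem identifies the
pairs for which the imprimitivity theorem, in its usual form, passes to reduced
crossed products. A \emph{local mean} for $(G,H)$ is a state $m$ on
$L^\infty(G/H)$ such that
\[
m\circ\lt_h=m\ \text{ for $h\in H$,}\qquad
m(f)=f(eH)\ \text{ for $f\in C_0(G/H)$.}
\]
We prove in Theorem~\ref{thm-reduced} that $(G,H)$ has a local mean if and only
if, for every action of $G$, every representation of $A\rtimes_{\alpha,r}G$
with a system of imprimitivity over $G/H$ is induced, together with that
system, from a representation of $A\rtimes_{\alpha,r}H$. Local means exist for
normal, amenable and open subgroups, and for all closed subgroups of a group
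with small invariant neighbourhoods. For a discrete subgroup $H$ of a Lie
group, there is one exactly when the closure of $\Ad H$ is amenable. We then
solve Problem~\ref{prob2} for all closed $H\subset K$, for both full and
reduced crossed products (Theorem~\ref{thm-dual}). The reduced version involves
an extra condition on the system of imprimitivity, and this condition is always
satisfied precisely when $(K,H)$ has a local mean.

We deduce the sufficiency of a local mean from a weak form of Frobenius
reciprocity. For group representations, the idea of obtaining such reciprocity
from small, almost invariant neighbourhoods is not new (see
\cite{Der,Hen,Wie}); in particular, Wiersma proved it for all closed subgroups
of quasi-SIN groups \cite[Theorem~3.1]{Wie}. The main new point is the
necessity. Its proof uses free Gaussian actions, which Vaes also used to obtain
strictly outer actions \cite{Vaes}, and Haagerup's positive-definite functions
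on free groups \cite{Ha2}. It also borrows two devices from the theory of
injective factors: self-polar forms, and the passage from norm estimates to
almost central vectors (see \cite{Con} and the appendix of \cite{BMO}).

\smallskip

Section~\ref{sec-ind} collects what we need about induction, and
\S\ref{sec-actions} deals with Problem~\ref{prob1}. In \S\ref{sec-reduced} we
state the imprimitivity theorem for reduced crossed products, prove that a
local mean suffices, and give examples. The converse occupies
\S\ref{sec-nec}, and \S\ref{sec-dual} deals with Problem~\ref{prob2}.

\subsection*{Conventions}
We make no countability assumptions. Haar measures are left invariant, and
$\lt$ and $\rt$ denote actions by left and right translation. Representations
and coactions are non-degenerate, and unadorned tensor products of
$C^*$-algebras are spatial. Inner products are linear in the first variable on
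Hilbert spaces and in the second on Hilbert modules. We write
$\sigma\prec\tau$ when $\ker\tau\subset\ker\sigma$.

A covariant representation is \emph{tempered} if its integrated form factors
through the reduced crossed product. A \emph{system of imprimitivity over
$G/H$} for a covariant representation $(\rho,W)$ of $(A,G,\alpha)$ is a
representation $\phi:C_0(G/H)\to\rho(A)'$ such that $(\phi,W)$ is covariant
for $\lt$.

\section{Induction and restriction}\label{sec-ind}

Let $\alpha$ be an action of $G$ on $A$, let $H$ be a closed subgroup, and let
$(\pi,U)$ be a covariant representation of $(A,H,\alpha)$ on $\HH$. Fix a Bruhat
function $b\geq0$ on $G$, so that $\int_Hb(sh)\,dh=1$ for all $s$. We let
$\Ind_H^G\HH$ be the completion, in the norm
$\|\xi\|^2=\int_Gb(s)\|\xi(s)\|^2\,ds$, of the space of continuous functions
$\xi:G\to\HH$ which have compact support modulo $H$ and satisfy
\[
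\xi(sh)=\big(\Delta_H(h)/\Delta_G(h)\big)^{1/2}U_h^{-1}\xi(s).
\]
The \emph{induced triple} $(\tilde\pi,\mu,\tilde U)$ of representations of $A$,
$C_0(G/H)$ and $G$ is given by
\begin{gather*}
(\tilde\pi(a)\xi)(s)=\pi(\alpha_s^{-1}(a))\xi(s),\qquad
(\mu(f)\xi)(s)=f(sH)\xi(s),\\
(\tilde U_t\xi)(s)=\xi(t^{-1}s).
\end{gather*}
Evaluating at $s=e$ shows that $\ker\tilde\pi\subset\ker\pi$. An intertwining
operator $R$ acts pointwise to give an intertwining operator $\Ind R$, and
$R\mapsto\Ind R$ is strongly continuous on bounded sets. When $A=\C$ and $U$ is
the trivial character, we write $L^2(G/H)$, $M$ and $\lambda^{G/H}$ for
$\Ind_H^G\C$, $\mu$ and $\tilde U$.

We use the following standard facts. Where no other reference is given, see
\cite{Green}, \cite[Chapters~4 and~5]{Wil} and \cite[Chapter~6]{Fol}. By an
\emph{equivalence} of categories of representations we mean a functor which is
bijective on spaces of intertwiners, preserves adjoints, and is surjective up
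to unitary equivalence.

\begin{enumerate}
\item[(I1)] Green's bimodule $X_H^G$ is a
$((C_0(G/H)\otimes A)\rtimes G)$--$(A\rtimes H)$ imprimitivity bimodule, and
$X_H^G\dashind(\pi\rtimes U)$ is naturally identified with
$(\mu\otimes\tilde\pi)\rtimes\tilde U$. So
$(\pi,U)\mapsto(\mu\otimes\tilde\pi,\tilde U)$ is an equivalence, and it
preserves and reflects $\prec$. In particular,
$(\pi,U)\mapsto(\tilde\pi,\tilde U)$ preserves $\prec$.

\item[(I2)] Suppose a closed subgroup $K$ acts on a $C^*$-algebra $E$ by
$\gamma$. Let $\Ind_K^GE$ be the algebra of continuous $F:G\to E$ such that
$F(sk)=\gamma_k^{-1}(F(s))$ and $\|F(\cdot)\|\in C_0(G/K)$, with $G$ acting by
$\lt$. For a covariant representation $(\sigma,V)$ of $(E,K,\gamma)$, let $F$
act on the space of $\tilde V$ by $(F\xi)(s)=\sigma(F(s))\xi(s)$. This defines
an equivalence of $\Rep(E\rtimes K)$ with $\Rep((\Ind_K^GE)\rtimes G)$.
Moreover, suppose $\beta$ is an action of $G$ on a $C_0(G/K)$-algebra whose
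structure map is equivariant, and $q$ is the quotient map onto the fibre $E$
over $eK$. Then $d\mapsto(s\mapsto q(\beta_s^{-1}(d)))$ is an equivariant
isomorphism onto $\Ind_K^GE$ \cite{Ech}.

\item[(I3)] If $H\subset K\subset G$, the formula
$\xi'(s)(k)=(\Delta_G(k)/\Delta_K(k))^{1/2}\xi(sk)$ defines a unitary
$\xi\mapsto\xi'$ of $\Ind_H^G\HH$ onto $\Ind_K^G\Ind_H^K\HH$ which intertwines
the induced representations of $(A,G,\alpha)$.

\item[(I4)] Let $(\pi_1,W)$ be a covariant representation on $\HH_1$ of a
second system over $G$. Then $\xi\mapsto(s\mapsto(W_s\otimes1)\xi(s))$ is a
unitary of $\Ind_H^G(\HH_1\otimes\HH)$ onto $\HH_1\otimes\Ind_H^G\HH$. It
carries the triple induced from $(\pi_1\otimes\pi,W|_H\otimes U)$ to
$(\pi_1\otimes\tilde\pi,1\otimes\mu,W\otimes\tilde U)$.

\item[(I5)] The pair $(\pi,U)$ is tempered if and only if
$(\mu\otimes\tilde\pi,\tilde U)$ is tempered, so that a quotient of $X_H^G$ is
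an imprimitivity bimodule for the reduced crossed products \cite{QS}. In that
case $(\tilde\pi,\tilde U)$ is also tempered.
\end{enumerate}

A non-degenerate homomorphism $C\to M(D)$ gives a restriction functor
$\Res:\Rep D\to\Rep C$. An \emph{extension} of $\omega\in\Rep C$ to $D$ is a
representation $\nu$ on the same Hilbert space with $\Res\nu=\omega$. We shall
move both of our extension problems across equivalences using the next lemma.

\begin{lemma}\label{lem-fibre}
Let $C_i\to M(D_i)$ be non-degenerate homomorphisms for $i=1,2$. Suppose that
$\mathsf E$ and $\mathsf F$ are equivalences, and that the diagram
\[
\begin{CD}
\Rep C_1@<\mathsf E<<\Rep C_2\\
@A{\Res}AA @AA{\Res}A\\
\Rep D_1@<\mathsf F<<\Rep D_2
\end{CD}
\]
commutes up to natural unitaries
$\Sigma_\nu:\mathsf E(\Res\nu)\to\Res(\mathsf F\nu)$. Then for each
$\omega\in\Rep C_2$, the map
$\nu\mapsto\Ad\Sigma_\nu^*\circ\mathsf F\nu$ is a bijection from the extensions
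of $\omega$ to $D_2$ onto the extensions of $\mathsf E\omega$ to $D_1$.
\end{lemma}

\begin{proof}
Let $\tau$ extend $\mathsf E\omega$. Choose $\nu_1\in\Rep D_2$ and a unitary
intertwiner $R:\tau\to\mathsf F\nu_1$. Then $\Sigma_{\nu_1}^*R=\mathsf E(R_0)$
for a unitary intertwiner $R_0:\omega\to\Res\nu_1$, and
$\nu:=\Ad R_0^*\circ\nu_1$ extends $\omega$. Naturality gives
$\mathsf F(R_0)\Sigma_\nu=\Sigma_{\nu_1}\mathsf E(R_0)=R$. Hence $\Sigma_\nu$
intertwines $\tau$ and $\mathsf F\nu$, and the map is onto.

If $\nu$ and $\nu'$ have the same image, then
$\Sigma_{\nu'}\Sigma_\nu^*=\mathsf F(R_0)$ for an intertwiner
$R_0:\nu\to\nu'$. Now
$\Sigma_{\nu'}\mathsf E(R_0)=\mathsf F(R_0)\Sigma_\nu=\Sigma_{\nu'}$, so $R_0=1$
and $\nu=\nu'$.
\end{proof}

We also need a well-known fact about regular representations.

\begin{lemma}\label{lem-res}
Let $(\tilde\pi,\lambda)$ be the regular representation of $(A,G,\alpha)$ on
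$L^2(G,\HH)$ induced from a representation $\pi$ of $A$. Then
$(\tilde\pi,\lambda|_H)$ is contained in the regular representation of
$(A,H,\alpha)$ induced from $\tilde\pi$. Consequently, tempered representations
of $(A,G,\alpha)$ restrict to tempered representations of $(A,H,\alpha)$.
\end{lemma}

\begin{proof}
Put $c(s)=b(s^{-1})^{1/2}$, so that $\int_Hc(h^{-1}s)^2\,dh=1$. Then
$(S\xi)(h)=c\,\lambda_h^{-1}\xi$ defines an isometry of $L^2(G,\HH)$ into
$L^2(H,L^2(G,\HH))$ which intertwines the two representations. Taking $\pi$
faithful, we see that the canonical map $A\rtimes H\to M(A\rtimes_rG)$ factors
through $A\rtimes_rH$.
\end{proof}

\section{Extending representations for actions}\label{sec-actions}

Fix a closed subgroup $H$ of $G$. For each closed subgroup $K\supset H$, let
$K$ act on $\K(L^2(K/H))$ by $\Ad\lambda^{K/H}$, and set
\[
D_K:=\Ind_K^G\K(L^2(K/H)).
\]
One can think of $D_K$ as the algebra of compact operators along the fibres of
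$G/H\to G/K$. For $f\in C_0(G/H)$ and $s\in G$, let $\iota(f)(s)$ be the
operator of multiplication by $kH\mapsto f(skH)$ on $L^2(K/H)$. This defines an
equivariant non-degenerate homomorphism $\iota:C_0(G/H)\to M(D_K)$.

\begin{thm}\label{thm-actions}
Let $\alpha$ be an action of a locally compact group $G$ on a $C^*$-algebra
$A$, and let $H\subset K$ be any closed subgroups of $G$. Let $(\pi,U)$ be a
covariant representation of $(A,H,\alpha)$ on $\HH$, with induced triple
$(\tilde\pi,\mu,\tilde U)$ on $\Ind_H^G\HH$. Then there is a bijection between
\begin{enumerate}
\item the covariant representations $(\pi,V)$ of $(A,K,\alpha)$ on $\HH$ with
$V|_H=U$, and
\item the representations $T:D_K\to\tilde\pi(A)'$ such that $T\circ\iota=\mu$
and $(T,\tilde U)$ is covariant for $(D_K,G,\lt)$.
\end{enumerate}
In particular, $(\pi,U)$ extends to $K$ if and only if there is such a $T$.
\end{thm}

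\begin{remark}
Suppose $H$ is normal in $K$. Then $C_0(G/H)\rtimes_{\rt}(K/H)$ is a
$C_0(G/K)$-algebra on which $G$ acts by left translation, and by the
Stone--von Neumann theorem its fibre over $eK$ is $\K(L^2(K/H))$. By (I2) it is
isomorphic to $D_K$, and $\iota$ becomes the canonical embedding of $C_0(G/H)$.
So $T$ amounts to a unitary representation of $K/H$ which commutes with
$\tilde\pi$ and $\tilde U$ and is covariant with $\mu$ for $\rt$. When $H$ is
normal in $G$, this is the criterion of \cite[Theorem~3.1 and
Remark~3.2]{HKRW}.
\end{remark}

As in \cite{HKRW}, the proof rests on a square relating induction and
restriction.

\begin{proof}[Proof of Theorem~\ref{thm-actions}]
Write $\K=\K(L^2(K/H))$. Every representation of $\K$ is a multiple of the
identity representation. It follows that
\[
(\pi,V)\mapsto(\id\otimes\pi,\lambda^{K/H}\otimes V)
\]
is an equivalence of $\Rep(A\rtimes K)$ with $\Rep((\K\otimes A)\rtimes K)$.
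The algebra $D_K$ is type~I, hence nuclear, so the fibre of $D_K\otimes A$ over
$eK$ is $\K\otimes A$. By (I2), the map
$F\otimes a\mapsto(s\mapsto F(s)\otimes\alpha_s^{-1}(a))$ identifies
$D_K\otimes A$ with $\Ind_K^G(\K\otimes A)$, and we obtain an equivalence
\[
\mathsf F:\Rep(A\rtimes K)\to\Rep((D_K\otimes A)\rtimes G).
\]
The representation $\mathsf F(\pi\rtimes V)$ acts on
$\Ind_K^G(L^2(K/H)\otimes\HH)$. There $G$ acts by left translation, and
$F\otimes a$ acts at the point $s$ by $F(s)\otimes\pi(\alpha_s^{-1}(a))$.

By (I3) and (I4), the formula
\[
(\Sigma_V\xi)(s)(k)=\big(\Delta_G(k)/\Delta_K(k)\big)^{1/2}V_k\xi(sk)
\]
defines a unitary from the space induced from $(\pi,V|_H)$ onto
$\Ind_K^G(L^2(K/H)\otimes\HH)$. It is natural in $(\pi,V)$, it commutes with
left translations, and it carries $\mu(f)$ to the operator which acts at $s$ by
$\iota(f)(s)\otimes1$. Since
$V_k\pi(\alpha_{sk}^{-1}(a))=\pi(\alpha_s^{-1}(a))V_k$, it also intertwines the
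representations of $A$. So the diagram
\[
\begin{CD}
\Rep((C_0(G/H)\otimes A)\rtimes G)@<X_H^G\dashind<\cong<\Rep(A\rtimes H)\\
@A{\Res}AA @AA{\Res}A\\
\Rep((D_K\otimes A)\rtimes G)@<\mathsf F<\cong<\Rep(A\rtimes K),
\end{CD}
\]
whose left-hand arrow comes from $\iota\otimes\id$, commutes up to the unitaries
$\Sigma_V$. The extensions of $\pi\rtimes U$ are the representations in (1), and
the extensions of $(\mu\otimes\tilde\pi)\rtimes\tilde U$ are the
$(T\otimes\tilde\pi)\rtimes\tilde U$ with $T$ as in (2). Now apply
Lemma~\ref{lem-fibre}.
\end{proof}

\section{Imprimitivity for reduced crossed products}\label{sec-reduced}

\begin{thm}\label{thm-reduced}
For a closed subgroup $H$ of a locally compact group $G$, the following are
equivalent.
\begin{enumerate}
\item[(a)] The pair $(G,H)$ has a local mean.
\item[(b)] For every system $(A,G,\alpha)$ and every covariant representation
$(\pi,U)$ of $(A,H,\alpha)$, we have
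$\pi\rtimes U\prec\tilde\pi\rtimes(\tilde U|_H)$.
\item[(c)] For every system $(A,G,\alpha)$ and every covariant representation
$(\pi,U)$ of $(A,H,\alpha)$, if $(\tilde\pi,\tilde U)$ is tempered then so is
$(\pi,U)$.
\item[(d)] For every system $(A,G,\alpha)$, every tempered representation
$(\rho,W)$ of it, and every system of imprimitivity $\phi$ over $G/H$ for
$(\rho,W)$, the triple $(\rho,\phi,W)$ is unitarily equivalent to the triple
induced from a tempered representation of $(A,H,\alpha)$.
\end{enumerate}
\end{thm}

By (I1), every triple $(\rho,\phi,W)$ is induced from a pair $(\pi,U)$ which is
unique up to equivalence. So (c) and (d) are equivalent. Lemma~\ref{lem-res}
shows that (b) implies (c). Here we prove that (a) implies (b), and in
\S\ref{sec-nec} that (c) implies (a). We write $\ev$ for evaluation at $eH$.

\begin{lemma}\label{lem-mean}
If $(G,H)$ has a local mean, then $\ev\rtimes1\prec M\rtimes(\lambda^{G/H}|_H)$
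as representations of $C_0(G/H)\rtimes_{\lt}H$.
\end{lemma}

\begin{proof}
We follow the usual proof of Reiter's condition. Let $m$ be a local mean. For
$f\in L^1(H)$ and $F\in L^\infty(G/H)$, put $f*F=\int_Hf(h)\lt_h(F)\,dh$. The
functional $f\mapsto m(f*F)$ on $L^1(H)$ is bounded and left invariant, so it
equals $m'(F)\int f$ for a scalar $m'(F)$. Then $m'$ is a state which agrees
with $\ev$ on $C_0(G/H)$, and $m'(f*F)=m'(F)$ for every probability density $f$.

For a normal state $\omega$, write $h\cdot\omega=\omega\circ\lt_h^{-1}$ and
$f*\omega=\int_Hf(h)\,h\cdot\omega\,dh$. Day's convexity argument gives a net of
normal states $\omega_i$, converging weak* to $m'$, such that
$\|f*\omega_i-\omega_i\|\to0$ for every probability density $f$. Fix one such
density $f_0$ and put $\omega_i'=f_0*\omega_i$. Then $\omega_i'\to m'$ weak*, and
\[
\|h\cdot\omega_i'-\omega_i'\|
\leq\|\lt_h(f_0)*\omega_i-\omega_i\|+\|f_0*\omega_i-\omega_i\|.
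\]
This tends to $0$ uniformly for $h$ in compact sets, because
$h\mapsto\lt_h(f_0)$ is norm continuous. Let $\xi_i\geq0$ be the unit vector in
$L^2(G/H)$ which represents $\omega_i'$. Then
$\|\lambda_h^{G/H}\xi_i-\xi_i\|^2\leq\|h\cdot\omega_i'-\omega_i'\|$, so the
states of $C_0(G/H)\rtimes H$ defined by the $\xi_i$ converge to the character
$\ev\rtimes1$.
\end{proof}

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)}]
Consider the system $(C_0(G/H)\otimes A,G,\lt\otimes\alpha)$. Tensoring with
$(\pi,U)$ preserves weak containment, so Lemma~\ref{lem-mean} gives
\[
(\ev\otimes\pi)\rtimes U\prec(M\otimes\pi)\rtimes(\lambda^{G/H}|_H\otimes U)
\]
as representations of $(C_0(G/H)\otimes A)\rtimes H$. We induce both sides to
$G$. Since $\ev(\lt_s^{-1}(f))=f(sH)$, the left side becomes
$(\mu\otimes\tilde\pi)\rtimes\tilde U$. Using (I4) on the right side, we get
\[
(\mu\otimes\tilde\pi)\rtimes\tilde U\prec
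(M\otimes\tilde\pi)\rtimes(\lambda^{G/H}\otimes\tilde U).
\]
The left side here is $X_H^G\dashind(\pi\rtimes U)$. Now apply (I4) again, to
$(\pi_1,W)=(\tilde\pi,\tilde U)$ and the trivial character of $H$. This shows
that the right side is equivalent to
$X_H^G\dashind(\tilde\pi\rtimes\tilde U|_H)$. Since $X_H^G\dashind$ reflects weak
containment, (b) follows.
\end{proof}

\begin{example}\label{ex-means}
There is a local mean in each of the following cases.

(1) \emph{$H$ is open.} Take the point mass at $eH$.

(2) \emph{$H$ contains a closed normal subgroup $N$ of $G$ with $H/N$
amenable.} This includes all normal subgroups and all amenable subgroups. The
group $H/N$ acts on $G/H$. Choose a state $m_0$ on $L^\infty(G/H)$ extending
$\ev$, and an asymptotically right-invariant net of probability densities $f_i$
on $H/N$. Any cluster point of the states $F\mapsto m_0(f_i*F)$ is a local mean.

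(3) \emph{$G$ is quasi-SIN}, that is, $L^\infty(G)$ has a
conjugation-invariant state extending evaluation at $e$ on $C_0(G)$ (see
\cite{LR,Wie}). Restrict this state to $L^\infty(G/H)\subset L^\infty(G)$. Note
also that $G$ is quasi-SIN exactly when the diagonal subgroup of $G\times G$
has a local mean.
\end{example}

\begin{example}\label{ex-Lie}
Let $G$ be a Lie group, and suppose that $\mathfrak h$ has an
$\Ad H$-invariant complement $\mathfrak q$ in $\mathfrak g$, as it does when $H$
is discrete, or connected and semisimple. Let $L$ be the closure of the image of
$H$ in $GL(\mathfrak q)$. Then \emph{$(G,H)$ has a local mean if and only if $L$
is amenable}.

Indeed, the map $Y\mapsto\exp(Y)H$ from $\mathfrak q$ to $G/H$ is
$H$-equivariant and is a diffeomorphism near $0$. So local means correspond to
$H$-invariant states on $L^\infty(\mathfrak q)$ which give mass $1$ to every
neighbourhood of $0$. If $L$ is amenable, Example~\ref{ex-means}(2) for
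$(\mathfrak q\rtimes L,L)$ gives such a state. Conversely, an $H$-invariant state
yields, by Day's argument, an asymptotically $H$-invariant net of probability
densities on $\mathfrak q$. Their $d$-th tensor powers, for
$d=\dim\mathfrak q$, are asymptotically invariant densities on
$\mathfrak q^d\cong\operatorname{End}\mathfrak q$, in which $GL(\mathfrak q)$ is
conull. Hence $L^\infty(GL(\mathfrak q))$ has a state which is invariant under
left translation by the image of $H$. A Bruhat function gives a positive unital
$L$-equivariant map from $C_b(L)$ into $L^\infty(GL(\mathfrak q))$. So there is
a mean on $C_b(L)$ which is invariant under a dense subgroup. It is
$L$-invariant on the functions for which left translation is norm continuous,
and thus $L$ is amenable.

For instance, all four conditions of Theorem~\ref{thm-reduced} fail for
$SL_n(\mathbb Z)\subset SL_n(\R)$ and for $SL_n(\R)\subset SL_{n+1}(\R)$ when
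$n\geq2$.
\end{example}

The conclusion of \cite[Theorem~6.2]{HKRW} is formally weaker than (d): it asks
only that $(\rho,W)$ be induced from a tempered representation, possibly with a
different system of imprimitivity. The pair in the next example was used in
\cite{HKRW} to show that (c) can fail. It refutes the weaker statement too.

\begin{example}\label{ex-counter}
Let $G=\R^2\rtimes SL_2(\R)$, $H=SL_2(\R)$ and $A=\C$. The representation
$\lambda^{G/H}$ is tempered by \cite[Example~6.4]{HKRW}, and $M$ is a system of
imprimitivity for it. Suppose that $\lambda^{G/H}$ is equivalent to $\tilde U$
for a representation $U$ of $H$ on $\HH$. The restriction of $\tilde U$ to
$\R^2$ is the translation representation on $L^2(\R^2,\HH)$, whose commutant is
isomorphic to $L^\infty(\R^2)\mathbin{\overline\otimes}B(\HH)$. The restriction
of $\lambda^{G/H}$ to $\R^2$ has abelian commutant, so $\dim\HH=1$. A
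non-amenable group has no tempered characters. Hence $\lambda^{G/H}$ is not
induced from any representation of $C_r^*(H)$.
\end{example}

Thus the weaker statement holds whenever there is a local mean, and is false in
general. We do not know whether it can hold for a pair with no local mean.

\section{The necessity of a local mean}\label{sec-nec}

The case $K=G$ of the following proposition shows that (c) implies (a) in
Theorem~\ref{thm-reduced}. We need the intermediate subgroup in
\S\ref{sec-dual}.

\begin{prop}\label{prop-nec}
Let $H\subset K$ be closed subgroups of $G$. Suppose that for every system
$(A,G,\alpha)$, a covariant representation of $(A,H,\alpha)$ is tempered
whenever the induced representation of $(A,K,\alpha)$ is tempered. Then $(K,H)$
has a local mean.
\end{prop}

The proof has two ingredients. The first is a family of representations whose
temperedness is controlled by the norm of a single operator. The second is an
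action of $G$ whose left and right multiplications detect the topology of $G$.

Recall from \cite{Ha1} that a von Neumann algebra $Q$ has a standard form
$(L^2(Q),J,\mathcal P)$ with the following properties. We have $JQJ=Q'$. The
cone $\mathcal P$ spans $L^2(Q)$, and its elements are fixed by $J$ and have
non-negative inner products with each other. For $x\in Q$ we have
$xJxJ\mathcal P\subset\mathcal P$. Each normal state is given by a unique vector
in $\mathcal P$.

Let $\F_k$ be the free group on $k$ generators, $S$ the set of the $k$
generators and their inverses, and $|g|$ the word length. For $0<r<1$ the
function $r^{|g|}$ is positive definite \cite{Ha2}. So there is a representation
$V^r$ of $\F_k$ on a Hilbert space $\mathcal V$, with a cyclic vector $\theta$,
such that $\langle V^r_g\theta,\theta\rangle=r^{|g|}$.

\begin{lemma}\label{lem-est}
Let $Q$ be a von Neumann algebra in standard form, $p\in Q$ a projection, and
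$g\mapsto w_g$ a homomorphism of $\F_k$ into the unitary group of $pQp$. Define a
representation $\Pi$ of the algebraic tensor product $Q\odot\C[\F_k]$ on
$JpJL^2(Q)\otimes\mathcal V$ by
\begin{equation}\label{eq-Pi}
\Pi(x\otimes g)=xJw_gJ\otimes V_g^r,
\end{equation}
and let $T=\sum_{g\in S}w_gJw_gJ$. If $r^2\|T\|<1$, then $\Pi$ extends to a
representation of the spatial $C^*$-tensor product $Q\otimes C_r^*(\F_k)$.
\end{lemma}

\begin{proof}
Fix $\xi\in\mathcal P$. The sesquilinear form
$[x,y]:=\langle xJyJ\xi,\xi\rangle$ on $Q$ is positive semidefinite, because
$xJxJ\xi\in\mathcal P$. Let $c=\sum_gx_g\otimes g$ be a finite sum, and write
$\|c\|$ for its norm as an operator on $L^2(Q)\otimes\ell^2(\F_k)$. Since
$[x,x]=\langle Jx\xi,x^*\xi\rangle\leq\|x\xi\|\,\|x^*\xi\|$, we have
\[
\sum_g[x_g,x_g]\leq\|c(\xi\otimes\delta_e)\|\,\|c^*(\xi\otimes\delta_e)\|
\leq\|c\|^2\|\xi\|^2.
\]
Next, $\langle T^n\xi,\xi\rangle$ is for $n\geq1$ a sum of non-negative terms
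$[w_g,w_g]$, one for each word of length $n$ in $S$. Keeping only the reduced
words gives
\[
\kappa:=\sum_gr^{2|g|}[w_g,w_g]\leq\sum_{n\geq0}r^{2n}\|T\|^n\|\xi\|^2<\infty.
\]
Put $\eta=JpJ\xi\otimes\theta$. By the Cauchy--Schwarz inequality,
\[
|\langle\Pi(c)\eta,\eta\rangle|=\Big|\sum_gr^{|g|}[x_g,w_g]\Big|
\leq\kappa^{1/2}\|\xi\|\,\|c\|.
\]
So the positive functional $c\mapsto\langle\Pi(c)\eta,\eta\rangle$ extends to
$Q\otimes C_r^*(\F_k)$, and hence so does the cyclic subrepresentation of $\Pi$
generated by $\eta$.

As $\xi$ varies, the vectors $\eta$ span $JpJL^2(Q)\otimes\theta$, and
$\Pi(1\otimes g)$ maps this subspace onto $JpJL^2(Q)\otimes V_g^r\theta$. So
these cyclic subspaces have dense span. Each of them reduces $\Pi$, and
therefore $\|\Pi(c)\|\leq\|c\|$.
\end{proof}

For the second ingredient we use Voiculescu's free Gaussian functor
\cite[\S2.6]{VDN}. Let $\mathcal E$ be the real Hilbert space
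$L^2(G,\R)\otimes\ell^2(\mathbb N,\R)$. Let $\Fock$ be the full Fock space of its
complexification, $\Omega$ the vacuum vector, and $e_\Omega$ the projection on
$\C\Omega$. For $\xi\in\mathcal E$, let $\ell(\xi)$ and $\ell'(\xi)$ be the left
and right creation operators, and put $s(\xi)=\ell(\xi)+\ell(\xi)^*$. Let $P_0$
be the unital $C^*$-algebra generated by the $s(\xi)$, and let $P=P_0''$. Then
$\Omega$ is a cyclic and separating trace vector for $P$, and the associated
conjugation $J_0$ satisfies $J_0s(\xi)J_0=\ell'(\xi)+\ell'(\xi)^*$. The
representation $\lambda^G\otimes1$ on $\mathcal E$ gives a representation $v$ of
$G$ on $\Fock$ which fixes $\Omega$ and commutes with $J_0$. The action
$\gamma=\Ad v$ on $P$ satisfies $\gamma_t(s(\xi))=s((\lambda_t^G\otimes1)\xi)$.
It preserves the trace, and is point-norm continuous on $P_0$.

For a closed subgroup $L$ of $G$, let $Q_L$ be the von Neumann crossed product
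of $P$ by $L$. It is generated by the operators
\[
(a\xi)(t)=\gamma_t^{-1}(a)\xi(t),\qquad(u_l\xi)(t)=\xi(l^{-1}t)
\qquad(a\in P,\ l\in L)
\]
on $L^2(L,\Fock)$, and contains $P_0\rtimes_rL$ as a weakly dense subalgebra. By
the theory of dual weights \cite[\S X.1]{Tak}, $Q_L$ is semifinite if $L$ is
unimodular, and $Q_L$ is in standard form on $L^2(L,\Fock)$ with conjugation
$(J_L\xi)(t)=\Delta_L(t)^{-1/2}v_t^{-1}J_0\xi(t^{-1})$. Thus
\begin{equation}\label{eq-right}
(J_LaJ_L\xi)(t)=J_0aJ_0\xi(t),\qquad
(J_Lu_lJ_L\xi)(t)=\Delta_L(l)^{1/2}v_l\xi(tl).
\end{equation}
If $\psi$ is a bounded continuous function on a group containing $L$, we define
$e_L(\psi)$ on $L^2(L,\Fock)$ by $(e_L(\psi)\xi)(t)=\psi(t)e_\Omega\xi(t)$.

\begin{lemma}\label{lem-free}
Let $H\subset K$ be closed subgroups of $G$.
\begin{enumerate}
\item The $C^*$-algebra generated by the operators $a\oplus a$ and
$J_KaJ_K\oplus J_HaJ_H$, for $a\in P$, on $L^2(K,\Fock)\oplus L^2(H,\Fock)$
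contains $e_K(\psi)\oplus e_H(\psi)$ for all $\psi\in C_0(K)$.
\item We have $Q_H\cap P'=\C1$. In particular, $Q_H$ is a factor.
\item There is a normal unital embedding $Q_H\subset Q_K$ which takes $a$ to $a$
and $u_h$ to $u_h$. Under the identification
$\Ind_H^KL^2(H,\Fock)=L^2(K,\Fock)$ of \textup{(I3)}, we have
$\Ind(J_HxJ_H)=J_KxJ_K$ for all $x\in Q_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\xi,\eta\in L^2(G,\R)$, put $\xi_i=\xi\otimes\delta_i$ and
$\eta_i=\eta\otimes\delta_i$. The relation
$\ell(\xi_i)^*\ell'(\eta_i)=\ell'(\eta_i)\ell(\xi_i)^*
+\langle\xi,\eta\rangle e_\Omega$ gives
\begin{align*}
s(\xi_i)J_0s(\eta_i)J_0-\langle\xi,\eta\rangle e_\Omega
&=\ell(\xi_i)\big(\ell'(\eta_i)+\ell'(\eta_i)^*\big)\\
&\qquad+\ell'(\eta_i)\ell(\xi_i)^*+\big(\ell'(\eta_i)\ell(\xi_i)\big)^*.
\end{align*}
The operators $\ell(\xi_i)$ have mutually orthogonal ranges, and so do the
$\ell'(\eta_i)$. Hence
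\[
\Big\|\frac1n\sum_{i=1}^ns(\xi_i)J_0s(\eta_i)J_0
-\langle\xi,\eta\rangle e_\Omega\Big\|\leq\frac{4\|\xi\|\,\|\eta\|}{\sqrt n}.
\]
This estimate holds uniformly in $t$ when $\xi$ is replaced by
$(\lambda_t^G)^{-1}\xi$. So for $L=H$ and for $L=K$, the operators
$\frac1n\sum_is(\xi_i)J_Ls(\eta_i)J_L$ converge in norm to $e_L(\psi)$, where
$\psi(t)=\langle\xi,\lambda_t^G\eta\rangle$. These functions span a dense
subspace of $C_0(G)$, so their restrictions span a dense subspace of $C_0(K)$.

(2) An element $z$ of $Q_H\cap P'$ commutes with $P$ and with $J_HQ_HJ_H$. By
(1), it commutes with every $e_H(\psi)$, and hence leaves $L^2(H)\otimes\Omega$
invariant. On this subspace it commutes with multiplication by $C_0(H)$ and, by
\eqref{eq-right}, with the right-regular representation. So it acts there as a
scalar. The subspace is cyclic for $J_HPJ_H$, so $z$ is a scalar.

(3) By Lemma~\ref{lem-res}, the covariant representation of $(P,H)$ on
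$L^2(K,\Fock)$ is contained in the regular representation induced from a
faithful normal representation of $P$. It therefore extends to a normal unital
homomorphism $Q_H\to Q_K$, which is injective by (2). The formula in (I3) and
\eqref{eq-right} show that $\Ind(J_HxJ_H)=J_KxJ_K$ for $x=a$ and $x=u_h$. The
general case follows by normality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-nec}]
\emph{Step 1: we may assume that $H$ is unimodular.} The subgroup
$H_0=\ker\Delta_H$ is unimodular and normal in $H$, and $H/H_0$ is abelian.
Suppose a representation of $(A,H_0,\alpha)$ induces to a tempered
representation of $(A,K,\alpha)$. By (I3) and our hypothesis, it induces to a
tempered representation of $(A,H,\alpha)$. Since $(H,H_0)$ has a local mean,
the implication from (a) to (c) shows that it is tempered. So $H_0$ also
satisfies the hypothesis of the proposition.

Now suppose $(K,H_0)$ has a local mean. Restricting it gives an $H_0$-invariant
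state on $L^\infty(K/H)$ which extends $\ev$. Such states form a weak* compact
convex set on which $H/H_0$ acts affinely, and the Markov--Kakutani theorem
gives a local mean for $(K,H)$.

So we assume that $H$ is unimodular. Then $Q:=Q_H$ is a semifinite factor. Fix a
non-zero finite projection $p\in Q$, and let $\tau$ be the unique tracial state
on the finite factor $pQp$. Let $\zeta\in L^2(H,\Fock)$ be the vector in the
positive cone which represents $x\mapsto\tau(pxp)$. Then
$p\zeta=\zeta=J_HpJ_H\zeta$. If $w\in pQp$ is unitary, then $wJ_HwJ_H\zeta$ lies
in the cone and represents the same state, so
\begin{equation}\label{eq-central}
wJ_HwJ_H\zeta=\zeta.
\end{equation}

\emph{Step 2: for $k\geq3$ and any homomorphism $w$ of $\F_k$ into the unitary
group of $pQp$,}
\begin{equation}\label{eq-nogap}
\Big\|\sum_{g\in S}w_gJ_Kw_gJ_K\Big\|\geq\frac k2.
\end{equation}
Suppose not, and take $r=\sqrt{2/k}$. For $L=H$ and $L=K$, let $\Pi_L$ be the
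representation \eqref{eq-Pi} of $Q_L\odot\C[\F_k]$. The formulas
\[
\pi_L(a\otimes g)=\Pi_L(a\otimes g),\qquad U^L_l=\Pi_L(u_l\otimes1)
\]
define a covariant representation of
$(P_0\otimes_{\max}C^*(\F_k),L,\gamma\otimes\id)$. Since $G$ acts trivially on
the second factor, $\widetilde{\pi_H}(1\otimes g)=\Ind(\pi_H(1\otimes g))$. So
Lemma~\ref{lem-free}(3) shows that $(\pi_K,U^K)$ is the representation induced
from $(\pi_H,U^H)$.

By Lemma~\ref{lem-est}, $\Pi_K$ extends to $Q_K\otimes C_r^*(\F_k)$. In
particular $\pi_K$ factors through
\[
A:=P_0\otimes C_r^*(\F_k),
\]
and so does $\pi_H$, because $\ker\pi_K\subset\ker\pi_H$. The group $G$ acts on
$A$ by $\alpha=\gamma\otimes\id$, and
\[
A\rtimes_{\alpha,r}L=(P_0\rtimes_rL)\otimes C_r^*(\F_k)
\subset Q_L\otimes C_r^*(\F_k).
\]
Thus $(\pi_K,U^K)$ is a tempered representation of $(A,K,\alpha)$. By
hypothesis, $(\pi_H,U^H)$ is a tempered representation of $(A,H,\alpha)$.
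Extending its integrated form to multipliers, we see that $\Pi_H$ is
contractive for the norm of $Q^0\otimes C_r^*(\F_k)$, where
$Q^0:=(P_0\rtimes_rH)+\C1$.

Let $y$ be any homomorphism of $\F_k$ into the unitary group of $Q^0$, and put
$c=\sum_{g\in S}y_g\otimes g$. By Fell's absorption principle and Kesten's
formula \cite{Kes}, the norm of $c$ in $Q^0\otimes C_r^*(\F_k)$ is
$\|\sum_{g\in S}\lambda_g\|=2\sqrt{2k-1}$. Hence
\[
r\Big|\sum_{g\in S}\langle y_gJ_Hw_gJ_H\zeta,\zeta\rangle\Big|
=|\langle\Pi_H(c)(\zeta\otimes\theta),\zeta\otimes\theta\rangle|
\leq2\sqrt{2k-1}.
\]
By Kaplansky's theorem, the unitaries of $Q^0$ are $*$-strongly dense in those
of $Q$. So we can let $y_g$ tend to $w_g+1-p$ for every $g\in S$. By
\eqref{eq-central}, we obtain $2kr\leq2\sqrt{2k-1}$. But $2kr=2\sqrt{2k}$. This
contradiction proves \eqref{eq-nogap}.

\emph{Step 3: there is a net of unit vectors $\xi_j$ in the range of $pJ_KpJ_K$
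such that}
\begin{equation}\label{eq-almost}
\|wJ_KwJ_K\xi_j-\xi_j\|\to0\quad\text{for every unitary $w\in pQp$.}
\end{equation}
Let $w_1=p,w_2,\dots,w_n$ be a list of $n\geq3$ unitaries in $pQp$ which is
permuted by taking adjoints. Then $R=\frac1n\sum_iw_iJ_Kw_iJ_K$ is a
self-adjoint contraction. For $l\geq1$, take $k=n^l$ and map the generators of
$\F_k$ to the products $w_{i_1}\cdots w_{i_l}$. The operator in \eqref{eq-nogap}
is then $2kR^l$. So $\|R\|^l\geq1/4$ for all $l$, and $\|R\|=1$. Since
$R=RpJ_KpJ_K$, there are unit vectors $\xi$ in the range of $pJ_KpJ_K$ with
$\|R\xi\|$ arbitrarily close to $1$. The unit vectors $w_iJ_Kw_iJ_K\xi$ have
average $R\xi$, so they are then all close to the first of them, which is $\xi$.
This gives the required net.

\emph{Step 4: there is a unital homomorphism}
\begin{equation}\label{eq-Theta}
\Theta:C^*(Q,J_KQJ_K)\to B(L^2(H,\Fock))\quad\text{with}\quad
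\Theta(xJ_KyJ_K)=xJ_HyJ_H.
\end{equation}
By \eqref{eq-almost}, every cluster point of the states
$x\mapsto\langle x\xi_j,\xi_j\rangle$ on $pQp$ is invariant under unitary
conjugation. So these states converge to $\tau$. Since the unitaries span
$pQp$, \eqref{eq-almost} also gives $\|J_KyJ_K\xi_j-y^*\xi_j\|\to0$ for all
$y\in pQp$. As $\xi_j=pJ_KpJ_K\xi_j$, it follows that for all $x,y\in Q$,
\[
\langle xJ_KyJ_K\xi_j,\xi_j\rangle\to\tau(pxpy^*p).
\]
The same calculation, using \eqref{eq-central}, shows that this limit equals
$\langle xJ_HyJ_H\zeta,\zeta\rangle$. So there is a state on $C^*(Q,J_KQJ_K)$
which takes $xJ_KyJ_K$ to $\langle xJ_HyJ_H\zeta,\zeta\rangle$. Because $Q$ is a
factor, $Q$ and $J_HQJ_H$ together act irreducibly on $L^2(H,\Fock)$, and
$\zeta$ is cyclic for them. Hence the GNS representation of this state is the
homomorphism \eqref{eq-Theta}.

\emph{Step 5: construction of the mean.} By Arveson's theorem, $\Theta$ extends
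to a unital completely positive map on $B(L^2(K,\Fock))$, which we also call
$\Theta$. Its multiplicative domain contains $C^*(Q,J_KQJ_K)$. View
$F\in L^\infty(K/H)$ as a right $H$-invariant element of $L^\infty(K)$, and let
$M_F$ be the corresponding multiplication operator on $L^2(K,\Fock)$. It
commutes with $P$ and, by \eqref{eq-right}, with $J_KQJ_K$. So by
Lemma~\ref{lem-free}(2),
\[
\Theta(M_F)\in P'\cap(J_HQJ_H)'=P'\cap Q=\C1.
\]
Thus $\Theta(M_F)=m(F)1$ for a state $m$ on $L^\infty(K/H)$. For $h\in H$ we
have $u_h\in Q$ and $u_hM_Fu_h^*=M_{\lt_h(F)}$, so $m$ is $H$-invariant.

Finally, let $f\in C_0(K/H)$, and choose $\psi\in C_0(K)$ with $\psi(e)\neq0$.
Lemma~\ref{lem-free}(1) implies that $e_K(\psi)$ and $e_K(f\psi)$ belong to
$C^*(Q,J_KQJ_K)$, and that $\Theta$ maps them to $e_H(\psi)$ and $e_H(f\psi)$.
Therefore
\[
m(f)e_H(\psi)=\Theta(M_fe_K(\psi))=\Theta(e_K(f\psi))=e_H(f\psi)
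=f(eH)e_H(\psi).
\]
So $m(f)=f(eH)$, and $m$ is a local mean.
\end{proof}

Theorem~\ref{thm-reduced} is now proved.

\section{The dual problem for arbitrary closed subgroups}\label{sec-dual}

Let $\delta$ be a coaction of $G$ on $B$. Write $C=B\rtimes_\delta G$, let
$\beta=\widehat\delta$ be the dual action, and put $C_0=j_G(C_c(G))C$. We use a
subscript $*\in\{u,r\}$ to indicate full or reduced crossed products. We recall
the following facts from \cite[\S\S1--2]{BuE}. For each closed subgroup $L$ of
$G$, the inner product
\[
\langle a,b\rangle_L(t)=\Delta_L(t)^{-1/2}a^*\beta_t(b)\qquad(a,b\in C_0,\ t\in L)
\]
takes values in $C_c(L,C)$, and $C_0$ completes to a full Hilbert
$(C\rtimes_*L)$-module $Y_*^L$. The rank-one operator determined by $a$ and $b$
acts on $C_0$ as left multiplication by the $L$-invariant multiplier
$\int_L\beta_t(ab^*)\,dt$. We set
\[
B\rtimes_{\delta,*}(G/L):=\K(Y_*^L).
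\]
For $*=r$, these multipliers identify $\K(Y_r^L)$ with the reduced crossed
product
\[
\clsp\{j_B(b)j_G(f):b\in B,\ f\in C_0(G/L)\}\subset M(C)
\]
studied in \cite{HKRW} (see \cite{HR} and \cite[\S2]{HKRW2}). For $*=u$ this is
the definition of the full crossed product proposed in \cite{BuE}, and it gives
$B\rtimes_{\delta|}(G/L)$ when $\delta$ is maximal and $L$ is normal. For
$H\subset K$, multiplication in $M(C)$ gives a non-degenerate homomorphism
\begin{equation}\label{eq-incl}
B\rtimes_{\delta,*}(G/K)\to M(B\rtimes_{\delta,*}(G/H))
\end{equation}
(see Proposition~\ref{prop-square}), and Problem~\ref{prob2} refers to this
homomorphism.

\begin{thm}\label{thm-dual}
Let $\delta$ be a coaction of a locally compact group $G$ on a $C^*$-algebra
$B$, and let $H\subset K$ be any closed subgroups of $G$. Let $\omega$ be a
representation of $B\rtimes_{\delta,*}(G/K)$, and let $(\eta,W)$ be the
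covariant representation of $(B\rtimes_\delta G,K,\widehat\delta)$ which
corresponds to $\omega$ under the Morita equivalence $Y_*^K$.
\begin{enumerate}
\item For $*=u$, the extensions of $\omega$ to $B\rtimes_{\delta,u}(G/H)$ are in
bijection with the systems of imprimitivity $\phi$ over $K/H$ for $(\eta,W)$.
\item For $*=r$, the extensions of $\omega$ to $B\rtimes_{\delta,r}(G/H)$ are in
bijection with those $\phi$ for which $(\phi\otimes\eta,W)$ is tempered.
\item If $(K,H)$ has a local mean, then every $\phi$ satisfies the condition in
\textup{(2)}. If it does not, then there are a Quigg-normal coaction $\delta$ of
$G$, a representation $\omega$ of $B\rtimes_{\delta,r}(G/K)$, and a system
$\phi$ for which the condition fails.
\end{enumerate}
\end{thm}

Parts (1) and (2) come from the duality between induction and restriction. In
the reduced case this duality is \cite[Corollary~3.3]{HKRW2}; the following
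calculation covers both cases.

\begin{prop}\label{prop-square}
Let $X$ be Green's bimodule $X_H^K$ for $(C,K,\beta)$ if $*=u$, and its reduced
quotient if $*=r$. Then
\[
\Phi(a\otimes x)=\int_K\beta_t(a\,x(t^{-1}))\,dt\qquad(a\in C_0,\ x\in C_c(K,C))
\]
defines an isomorphism of $Y_*^K\otimes_{C\rtimes_*K}X$ onto $Y_*^H$ as Hilbert
$(C\rtimes_*H)$-modules, and $\Phi(ma\otimes x)=m\Phi(a\otimes x)$ for every
$K$-invariant $m\in M(C)$. In particular, $m\mapsto\Phi(m\otimes1)\Phi^{-1}$
defines the homomorphism \eqref{eq-incl}.
\end{prop}

\begin{proof}
The left action of $z\in C_c(K,C)$ and the inner product on
$C_c(K,C)\subset X$ are given by
\begin{align*}
(z\cdot y)(s)&=\int_Kz(l)\beta_l(y(l^{-1}s))\Delta_K(l)^{1/2}\,dl,\\
\langle x,y\rangle(h)&=\Delta_H(h)^{-1/2}
\int_K\beta_t\big(x(t^{-1})^*y(t^{-1}h)\big)\,dt
\end{align*}
(see \cite[\S2]{HKRW} and \cite[(B.5)]{EKQR}). The range of $\Phi$ lies in
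$C_0$. The inner product of $a\otimes x$ and $b\otimes y$ is
$\langle x,\langle a,b\rangle_K\cdot y\rangle$, and its value at $h\in H$ is
\[
\Delta_H(h)^{-1/2}\int_K\int_K\beta_t\big(a\,x(t^{-1})\big)^*
\beta_{tl}\big(b\,y(l^{-1}t^{-1}h)\big)\,dl\,dt.
\]
The substitution $tl=hs$ turns this into
$\Delta_H(h)^{-1/2}\Phi(a\otimes x)^*\beta_h(\Phi(b\otimes y))$. So $\Phi$
preserves inner products.

To see that its range is dense, fix $a\in C_0$ and take $x(t)=g(t^{-1})d$. Here
$d$ runs through an approximate identity of $C$, and $g\in C_c(K)$ runs through
probability densities whose supports shrink to $e$. Then $\Phi(a\otimes x)\to a$
in the norm of $C$, and these elements eventually lie in
$\{a':j_G(f)a'=a'\}$ for one fixed $f\in C_c(G)$. On that subspace all the
inner products are supported in one compact subset of $H$, so the norm of
$Y_*^H$ is dominated by a multiple of the norm of $C$. Thus
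$\Phi(a\otimes x)\to a$ in $Y_*^H$. The assertion about invariant multipliers is
clear from the formula for $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dual}]
Let $D=(C_0(K/H)\otimes C)\rtimes_*K$. By (I1) and (I5), $X$ is a
$D$--$(C\rtimes_*H)$ imprimitivity bimodule. So
$Z:=Y_*^H\otimes_{C\rtimes_*H}\widetilde X$ is a
$(B\rtimes_{\delta,*}(G/H))$--$D$ imprimitivity bimodule. By
Proposition~\ref{prop-square},
\[
Z\cong Y_*^K\otimes_{C\rtimes_*K}X\otimes_{C\rtimes_*H}\widetilde X
\cong Y_*^K\otimes_{C\rtimes_*K}D
\]
as right-Hilbert $(B\rtimes_{\delta,*}(G/K))$--$D$ bimodules. Hence the diagram
\[
\begin{CD}
\Rep(B\rtimes_{\delta,*}(G/K))@<Y_*^K\dashind<\cong<\Rep(C\rtimes_*K)\\
@A{\Res}AA @AA{\Res}A\\
\Rep(B\rtimes_{\delta,*}(G/H))@<Z\dashind<\cong<\Rep D
\end{CD}
\]
commutes up to natural unitaries. By Lemma~\ref{lem-fibre}, the extensions of
$\omega$ correspond bijectively to the extensions of $\eta\rtimes W$ to $D$.
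These are the representations $(\phi\otimes\eta)\rtimes W$, where $\phi$ is as
in (1) if $*=u$ and as in (2) if $*=r$.

The first assertion in (3) follows from Theorem~\ref{thm-reduced}(d) and (I5).
Suppose that $(K,H)$ has no local mean. Proposition~\ref{prop-nec} gives a
system $(A,G,\alpha)$ and a representation $(\pi,U)$ of $(A,H,\alpha)$ which is
not tempered, but for which the induced representation $(\tilde\pi,\tilde U)$ of
$(A,K,\alpha)$ is tempered. By (I5), $(\mu\otimes\tilde\pi,\tilde U)$ is not
tempered.

Let $\delta$ be the dual coaction on $B=A\rtimes_{\alpha,r}G$, which is
Quigg-normal. Imai--Takai duality \cite[Appendix~A]{EKQR} identifies $(C,\beta)$
with $(A\otimes\K(L^2(G)),\alpha\otimes\Ad\rho)$, where $\rho$ is the
right-regular representation. For any system $(A',K,\alpha')$, the actions
$\alpha'\otimes\Ad\rho|_K$ and $\alpha'\otimes\id$ on $A'\otimes\K(L^2(G))$ are
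exterior equivalent. So a covariant representation $(\pi',U')$ is tempered if
and only if $(\pi'\otimes\id,U'\otimes\rho|_K)$ is. It follows that
\[
(\eta,W):=(\tilde\pi\otimes\id,\tilde U\otimes\rho|_K)
\]
is tempered, and therefore corresponds to a representation $\omega$ of
$B\rtimes_{\delta,r}(G/K)$. It also follows that for the system of imprimitivity
$\phi=\mu\otimes1$, the pair $(\phi\otimes\eta,W)$ is not tempered.
\end{proof}

\begin{example}
In the reduced case, there can be a system of imprimitivity and yet no
extension at all. Take $K=G$ and $H$ as in Example~\ref{ex-counter}, and
$B=C_r^*(G)$. Let $\omega$ correspond, as in the last proof, to
$(\eta,W)=(1\otimes\id,\lambda^{G/H}\otimes\rho)$. Then $M\otimes1$ is a system
of imprimitivity over $G/H$. Every such system commutes with
$1\otimes\K(L^2(G))$, so it has the form $\phi_0\otimes1$, where $\phi_0$ is a
system of imprimitivity for $\lambda^{G/H}$. If it satisfied the condition in
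Theorem~\ref{thm-dual}(2), then $(\phi_0,\lambda^{G/H})$ would be tempered. By
(I1) and (I5), $\lambda^{G/H}$ would then be induced from a representation of
$C_r^*(H)$, contrary to Example~\ref{ex-counter}. So $\omega$ does not extend to
$B\rtimes_{\delta,r}(G/H)$, and the criterion of \cite[Theorem~6.1]{HKRW} and
\cite[Proposition~3.4]{HKRW2} is false for general closed subgroups.
\end{example}

\end{document}
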